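\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[american]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks,linkcolor={black},citecolor={black},urlcolor={black}]{hyperref}

\newcommand{\IC}{\mathbb C}
\newcommand{\IN}{\mathbb N}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\renewcommand{\H}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\renewcommand{\L}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lin}{\operatorname{lin}}
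\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Generators of dilatable semigroups]{L\'evy--Khintchine formula and stationary dilations of quantum Markov semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the generators of all uniformly continuous quantum Markov semigroups on a $W^\ast$-probability space that have a stationary dilation in the sense of K\"ummerer. They are the sums of a Hamiltonian part, a GNS-symmetric part and a jump part given by a unitary and an operator-valued weight. The dilation can always be chosen Markovian. For matrix algebras we derive explicit criteria, give a trace-preserving semigroup on $M_3(\IC)$ without dilation, and show that the existence of a dilation is algorithmically undecidable.
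\end{abstract}

\maketitle

\section{Introduction}

A classical Markov semigroup with an invariant probability measure is the compression of a measure-preserving flow, namely the shift on path space. The noncommutative version of this construction was axiomatized by K\"ummerer \cite{Kum85}. A \emph{dilation} of a quantum Markov semigroup is a state-preserving automorphism group of a larger von Neumann algebra from which the semigroup is recovered by a conditional expectation. Physically, it describes the reversible evolution of an open system together with a heat bath in equilibrium. The basic problem of the theory is to find out which semigroups have a dilation.

Two sources of dilations have been known since the 1980s. The first is detailed balance, see Frigerio and Gorini \cite{FG84} and, for tracially symmetric semigroups on general algebras, \cite{JRS,Dab10}. The second is the quantum Poisson process of Frigerio and Maassen \cite{FM89}, which dilates generators on $M_n(\IC)$ that describe unitary collisions with bath particles. K\"ummerer and Maassen \cite{KM87} characterized the generators on $M_n(\IC)$ that have a dilation with \emph{commutative} noise. Haagerup and Musat \cite{HM11} showed that dilations can fail to exist even for trace-preserving semigroups on $M_4(\IC)$. Arhancet \cite{Arh19} proved that $(P_t)$ has a dilation as soon as every $P_t$ is factorizable. This is a condition on the individual maps, and it does not tell us what the generator looks like. To our knowledge, no description of the generators has been available, even for matrix algebras.

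In this article we show that the two known sources, suitably generalized, account for everything. A uniformly continuous quantum Markov semigroup on a von Neumann algebra $\M$ with a normal faithful state $\phi$ has a dilation if and only if its generator is
\begin{equation*}
\L(x)=i[h,x]+\frac12(\Phi(1)x+x\Phi(1))-\Phi(x),\qquad \Phi(x)=\Phi_0(x)+E((u-1)^\ast x(u-1)).
\end{equation*}
Here $h$ is self-adjoint and in the centralizer of $\phi$, the map $\Phi_0$ is completely positive and GNS-symmetric, $E$ is an operator-valued weight from a larger algebra to $\M$, and $u$ is a unitary in the centralizer of $\phi\circ E$ with $E(\abs{u-1}^2)$ bounded (Theorem~\ref{thm:main}). The three ingredients correspond to the drift, the Gaussian part and the L\'evy measure in the L\'evy--Khintchine formula. We also show that the dilation can be chosen Markovian. Unbounded generators are not treated.

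The method comes from Wirth's Christensen--Evans theorem for GNS-symmetric semigroups \cite{Wir22}. There, a derivation is implemented by a vector in a bimodule, a fixed-point argument makes this vector invariant under the modular group, and a Fock space turns it into an element of a centralizer. We apply the first two steps to a dilation at small times. They allow us to replace the unitary that implements $P_t$ by one at distance $O(\sqrt t)$ from $1$ (Proposition~\ref{prop:near}). The rescaled unitaries then have a limit. Following an idea of Sch\"urmann \cite{Sch90} for L\'evy processes on bialgebras, we split it into a Gaussian and a non-Gaussian part. For the converse we add a preservation operator, as in the construction of free Poisson noise \cite{GSS92}, to the Fock space model of \cite{Shl99,JRS,Wir22}.

As an application we obtain explicit answers on matrix algebras. Unless the jump operators satisfy a certain quadratic relation, a dilation exists only under detailed balance (Corollary~\ref{cor:rigid}). For the trace and a single jump operator, a dilation exists exactly when this operator is normal with spectrum on a line or a circle. Dilations can fail to exist on $M_3(\IC)$, the smallest possible size. On the other hand, no effective criterion can cover all cases, because the existence of a dilation is undecidable (Theorem~\ref{thm:undecidable}). The appendix contains a limit theorem for products of free unitaries that is needed for the Markov property.

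\section{Dilations and factorizable maps}

In this section we fix the terminology and record two simple facts.

Throughout, $\M$ is a von Neumann algebra with a normal faithful state $\phi$. We write $\sigma$ for the modular group, $\M_\sigma$ for the algebra of entire analytic elements and $\M_\phi$ for the centralizer. A uniformly continuous quantum Markov semigroup is a semigroup $P_t=e^{-t\L}$ of normal unital completely positive maps with bounded generator $\L$. A map $\Phi$ on $\M$ is \emph{GNS-symmetric} if $\phi(\Phi(x)^\ast y)=\phi(x^\ast\Phi(y))$ for all $x,y\in\M$. For completely positive $\Phi$ we put
\begin{equation*}
\D_\Phi(x)=\frac12(\Phi(1)x+x\Phi(1))-\Phi(x).
\end{equation*}

An \emph{extension} is a pair $(\N,E)$ of a von Neumann algebra $\N$ that contains $\M$ unitally and a normal faithful conditional expectation $E\colon\N\to\M$. It carries the state $\psi=\phi\circ E$, whose modular group extends $\sigma$ and commutes with $E$.

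A \emph{dilation} of $(P_t)$ consists of an extension and a pointwise weak$^\ast$ continuous group $(\alpha_t)_{t\in\IR}$ of $\psi$-preserving automorphisms of $\N$ such that $P_t=E\circ\alpha_t|_\M$ for $t\geq0$. It is a \emph{Markov dilation} if
\begin{equation}\label{eq:Markov}
\psi(ab)=\phi(E(a)E(b))\qquad\text{for }a\in\bigvee_{t\leq0}\alpha_t(\M),\ b\in\bigvee_{t\geq0}\alpha_t(\M).
\end{equation}
Equivalently, the conditional expectation onto the past maps the future into $\M$.

We call a map $T$ on $\M$ \emph{factorizable} if there are an extension and a unitary $u\in\N_\psi$ such that $T(x)=E(u^\ast xu)$. By \cite[Theorem 4.4]{HM11} and the next proof, this agrees with the original definition of Anantharaman-Delaroche \cite{AD06}.

\begin{lemma}\label{lem:fact}
If $(P_t)$ has a dilation, then every $P_t$ is factorizable.
\end{lemma}
\begin{proof}
Fix $t$ and consider $\N\rtimes_{\alpha_t}\IZ$ with its canonical conditional expectation onto $\N$. Since $\alpha_t$ preserves $\psi$, the unitary that implements $\alpha_t$ lies in the centralizer of the resulting state.
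\end{proof}

\begin{lemma}\label{lem:formula}
Let $(\N,E)$ be an extension, $u\in\N_\psi$ a unitary and $w=u-1$. Then $h=\Im E(u)$ belongs to $\M_\phi$, and with $\Phi=E(w^\ast\,\cdot\,w)$ we have
\begin{equation*}
x-E(u^\ast xu)=i[h,x]+\D_\Phi(x).
\end{equation*}
\end{lemma}
\begin{proof}
As $E$ commutes with the modular group, $h\in\M_\phi$. Unitarity gives $w+w^\ast=-w^\ast w$, hence $E(w)=ih-\frac12\Phi(1)$. Insert this into $E(u^\ast xu)=x+E(w)^\ast x+xE(w)+\Phi(x)$.
\end{proof}

\section{Operator-valued weights and correspondences}

We collect the tools that enter the proof. Our reference is \cite{Tak03}. Inner products are linear in the second argument.

Let $\M\subset\N$ be a unital inclusion. All weights and operator-valued weights on $\N$ are assumed to be normal, faithful and semifinite. If $E$ is an operator-valued weight from $\N$ to $\M$, then the modular group of $\psi=\phi\circ E$ extends $\sigma$. Conversely, by Haagerup's theorem \cite[Theorem IX.4.18]{Tak03}, every weight $\psi$ whose modular group extends $\sigma$ arises in this way. We denote all these modular groups by $\sigma$, and their fixed-point algebras by $\N_\psi$.

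A \emph{jump map} is a map of the form
\begin{equation*}
\M\to\M,\quad x\mapsto E((u-1)^\ast x(u-1)),
\end{equation*}
where $E$ is an operator-valued weight from some $\N\supset\M$ to $\M$ and $u\in\N_\psi$ is a unitary such that $E(\abs{u-1}^2)$ is bounded. Jump maps are normal and completely positive.

Let $\Lambda$ be the GNS map of $\psi$, and $J$ and $\Delta$ the modular objects on $L_2(\N)$. The right action is $\zeta c=Jc^\ast J\zeta$, and $\Lambda(ac)=\Lambda(a)\sigma_{i/2}(c)$ for analytic $c$. For states we write $\Lambda(a)=a\Omega$. If $(\N,E)$ is an extension, the inclusion $\iota\colon L_2(\M)\to L_2(\N)$ is an $\M$-bimodule map that intertwines the modular objects. It satisfies $\iota^\ast a\iota=E(a)$, and therefore $\norm{a\iota}^2=\norm{E(a^\ast a)}$.

The following computation is taken from the proof of \cite[Theorem 4.16]{Wir22}.

\begin{lemma}\label{lem:sym}
Let $\H$ be an $\M$-$\M$-correspondence with an anti-unitary involution $J$ and a unitary group $(U_s)$ such that $J(x\zeta y)=y^\ast(J\zeta)x^\ast$ and $U_s(x\zeta y)=\sigma_s(x)(U_s\zeta)\sigma_s(y)$. If $J\xi=\pm\xi$ and $U_s\xi=\xi$ for all $s$, then
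\begin{equation*}
\langle\xi\sigma_{i/2}(y),x\xi\rangle=\langle y\xi,\xi\sigma_{i/2}(x)\rangle\qquad(x,y\in\M_\sigma).
\end{equation*}
\end{lemma}
\begin{proof}
Applying $J$ gives $\langle\xi,x\xi y\rangle=\langle\xi,y\xi x\rangle$. Applying $U_s$ and continuing analytically gives $\langle\xi,x\xi y\rangle=\langle\xi,\sigma_z(x)\xi\sigma_z(y)\rangle$ for $z\in\IC$. Hence
\begin{equation*}
\langle\xi,x\xi\sigma_{-i/2}(y^\ast)\rangle=\langle\xi,\sigma_{-i/2}(y^\ast)\xi x\rangle=\langle\xi,y^\ast\xi\sigma_{i/2}(x)\rangle.\qedhere
\end{equation*}
\end{proof}

We will also use the following two results.
\begin{enumerate}[(A)]
\item \cite[Theorem 2.1]{CE79} Let $\mathcal R$ be a von Neumann algebra on $H$ with a normal representation on $K$. Let $\delta\colon\mathcal R\to B(H,K)$ be a bounded derivation with $\delta(x)^\ast\delta(y)\in\mathcal R$ for all $x,y$. Then $\delta(x)=xS-Sx$ for some $S$ in the weak$^\ast$ closed linear hull of $\{\delta(x)y\mid x,y\in\mathcal R\}$.
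\item \cite[Corollary 4.15, Theorem 4.16]{Wir22} If $\Phi_0$ is completely positive and GNS-symmetric, there are an extension $(\hat\M,\hat E)$ and a self-adjoint $a$ in the centralizer of $\phi\circ\hat E$ such that
\begin{equation*}
\phi(x^\ast\D_{\Phi_0}(y))=\phi(\hat E([x,a]^\ast[y,a]))\qquad(x,y\in\M).
\end{equation*}
\end{enumerate}
Since $a$ is in the centralizer, the right side in (B) equals $\phi(x^\ast\hat E([a,[a,y]]))$. Thus $\D_{\Phi_0}$ does not change if we replace $\Phi_0$ by $2\hat E(a\,\cdot\,a)$.

\section{L\'evy--Khintchine formula for dilatable quantum Markov semigroups}

In this section we prove the main result, Theorem~\ref{thm:main}. Two propositions extract the form of the generator from factorizations at small times, and two further ones build a dilation from this form.

A factorizable map close to the identity may be implemented by a unitary that is far from $1$. Our first step is to correct this unitary by an element of the relative commutant of $\M$. The correction has to lie in the centralizer, and here we use the fixed-point argument of \cite[Lemma 4.9]{Wir22}.

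\begin{proposition}\label{prop:near}
Let $T_n$ be factorizable maps and $t_n>0$ with $\sup_n t_n^{-1}\norm{I-T_n}<\infty$. Then the factorizations $T_n=E_n(u_n^\ast\,\cdot\,u_n)$ can be chosen such that
\begin{equation*}
\sup_n t_n^{-1}\norm{E_n(\abs{u_n-1}^2)}<\infty.
\end{equation*}
\end{proposition}
\begin{proof}
Start with arbitrary factorizations and define derivations
\begin{equation*}
\delta_n\colon\M\to B(L_2(\M),L_2(\N_n)),\quad\delta_n(x)=(xu_n-u_nx)\iota_n.
\end{equation*}
Their values are right module maps, and
\begin{equation*}
\delta_n(x)^\ast\delta_n(y)=T_n(x^\ast y)-T_n(x)^\ast y-x^\ast T_n(y)+x^\ast y.
\end{equation*}
In particular, $\norm{\delta_n}^2\leq3\norm{I-T_n}$. Apply (A) to the bounded derivation $(x_n)\mapsto\bigoplus_n t_n^{-1/2}\delta_n(x_n)$ of $\ell_\infty(\IN,\M)$. We obtain a constant $K$ and right module maps $S_n$ with $\norm{S_n}\leq K\sqrt{t_n}$ and $\delta_n(x)=xS_n-S_nx$. From now on we fix $n$, drop it from the notation and write $\epsilon=K\sqrt t$.

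Consider the set of all bimodule maps $Z\colon L_2(\M)\to L_2(\N)$ with $\norm{Z-u\iota}\leq\epsilon$. It contains $u\iota-S$, and it is convex and compact in the weak operator topology. Because $u\in\N_\psi$, it is invariant under the commuting continuous affine maps $Z\mapsto\Delta_\psi^{is}Z\Delta_\phi^{-is}$. By the Markov--Kakutani theorem it contains a common fixed point $Z$.

The vector $\zeta=Z\Omega$ is invariant under $\Delta_\psi^{is}$, so it lies in the domain of $\Delta_\psi^{1/2}$. Therefore the operator $a'\Omega\mapsto a'\zeta$, $a'\in\N'$, is closable. Its closure $z$ is affiliated with $\N$ and commutes with $\Delta_\psi^{is}$. For $x\in\M_\sigma$ let $x'\in\N'$ be right multiplication by $\sigma_{i/2}(x)$. Then $x\Omega=x'\Omega$, and $x\zeta=x'\zeta$ because $Z$ is a bimodule map. Hence
\begin{equation*}
zxa'\Omega=za'x'\Omega=a'x'\zeta=xa'\zeta=xza'\Omega\qquad(a'\in\N').
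\end{equation*}
By density, $z$ commutes with $\M$. So $z$ is affiliated with the finite von Neumann algebra $\M'\cap\N_\psi$, and we can write $z=v\abs z$ with a unitary $v\in\M'\cap\N_\psi$.

We claim that $\norm{Z-v\iota}\leq\epsilon$. As $Z-v\iota$ is a bimodule map, $(Z-v\iota)^\ast(Z-v\iota)$ belongs to the center of $\M$. It is thus enough to test on vectors $c\Omega$ with $c$ a central projection of $\M$. Such a projection lies in $\N_\psi$ and commutes with $z$ and $v$. Since $\psi$ is a trace on $\N_\psi$, we have $\abs{\psi(cu^\ast zc)}\leq\psi(\abs zc)$. Consequently,
\begin{align*}
\norm{(Z-v\iota)c\Omega}^2&=\norm{c\zeta}^2+\phi(c)-2\psi(\abs zc)\\
&\leq\norm{c\zeta}^2+\phi(c)-2\Re\psi(cu^\ast zc)=\norm{(Z-u\iota)c\Omega}^2\leq\epsilon^2\phi(c).
\end{align*}
This proves the claim. The unitary $v^\ast u\in\N_\psi$ still implements $T$, and $\norm{(v^\ast u-1)\iota}=\norm{(u-v)\iota}\leq2\epsilon$.
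\end{proof}

We can now pass to the limit. Jumps of macroscopic size generate a von Neumann algebra with a weight. On the remaining part of the limit space, the identity $w+w^\ast=-w^\ast w$ degenerates to $w^\ast=-w$, and this is the origin of GNS-symmetry.

\begin{proposition}\label{prop:limit}
Let $T_n$ be factorizable maps and $t_n>0$ such that $t_n^{-1}(I-T_n)$ converges in norm to $\L$. Then $\L=i[h,\cdot\,]+\D_{\Phi_0+\Phi_1}$ with a self-adjoint $h\in\M_\phi$, a GNS-symmetric completely positive map $\Phi_0$ and a jump map $\Phi_1$.
\end{proposition}
\begin{proof}
Choose factorizations as in Proposition~\ref{prop:near} and let $w_n=u_n-1$. Since $w_n$ is normal, there is $K$ with $\norm{w_n\iota_n}^2=\norm{w_n^\ast\iota_n}^2\leq Kt_n$. Fix a free ultrafilter $\omega$ on $\IN$ and define a completely positive map on $\M$ by the weak$^\ast$ limit
\begin{equation*}
\Phi(x)=\lim_{n\to\omega}t_n^{-1}E_n(w_n^\ast xw_n).
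\end{equation*}
By Lemma~\ref{lem:formula}, the map $\L-\D_\Phi$ is a pointwise weak$^\ast$ limit of maps $i[h_n,\cdot\,]$ with self-adjoint $h_n\in\M_\phi$. So it is a $\ast$-derivation whose range is annihilated by $\phi$. By the Kadison--Sakai theorem it equals $i[h,\cdot\,]$ for a self-adjoint $h\in\M$, and $\phi([h,x])=0$ for all $x$ means $h\in\M_\phi$. It remains to decompose $\Phi$.

\emph{Step 1: The limit correspondence.} Let $\A\subset\prod_n\N_n$ be the $\ast$-algebra generated by $w=(w_n)$ and the constant sequences from $\M_\sigma$. Let $\I\subset\A$ be the linear hull of the words that contain $w$ or $w^\ast$ at least once. This is a $\ast$-ideal. The maps $\sigma_z$, $z\in\IC$, act componentwise on $\A$, fix $w$ and preserve $\I$. Each word in $\I$ ends with $wx$ or $w^\ast x$ for some $x\in\M_\sigma$. Hence for $a\in\I$ there is a constant $C_a$ such that
\begin{equation}\label{eq:bound}
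\norm{a_n\iota_n}\leq C_a\sqrt{t_n}\qquad(n\in\IN).
\end{equation}
Thus $\eta(a)=(t_n^{-1/2}a_n\Omega)_\omega$ is a vector in the Hilbert space ultraproduct of the spaces $L_2(\N_n)$. Let $\H$ be the closure of $\eta(\I)$.

On the ultraproduct we have the componentwise left action $\pi$, the componentwise right action, and the operators $J=(J_n)_\omega$ and $U_s=(\Delta_n^{is})_\omega$. For $a\in\I$ and $c\in\A$,
\begin{equation*}
\eta(ca)=\pi(c)\eta(a),\quad\eta(ac)=\eta(a)\sigma_{i/2}(c),\quad J\eta(a)=\eta(\sigma_{i/2}(a)^\ast),\quad U_s\eta(a)=\eta(\sigma_s(a)).
\end{equation*}
For $x\in\M$ we have $xa_n\Omega=J_n\sigma_{i/2}(a_n)^\ast\iota_nJ_\phi x\Omega$. By \eqref{eq:bound}, $\norm{\pi(x)\eta(a)}$ is therefore bounded by a constant times $\norm{x\Omega}$. It follows that $\pi(\M)$ leaves $\H$ invariant and acts normally on it. Conjugating by $J$ gives the same for the right action. So $\H$ is a correspondence as in Lemma~\ref{lem:sym}.

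The image of a word under $\eta$ is a bounded multilinear function of its letters from $\M$. Hence $z\mapsto\eta(\sigma_z(a))$ is entire. In particular, $U_s=\Delta^{is}$ on $\H$ for a positive self-adjoint operator $\Delta$, and $\eta(a^\ast)=J\Delta^{1/2}\eta(a)$.

Let $\I^2$ be the linear hull of the products of two elements of $\I$, and let $p$ be the projection of $\H$ onto $\H_1=\overline{\eta(\I^2)}$. It commutes with both actions, with $J$ and with $U_s$. For $a\in\I$, left and right multiplication by $a^\ast$ map $\H$ into $\H_1$. So left and right multiplication by $a$ vanish on $(1-p)\H$.

\emph{Step 2: The jump part.} By the last remark,
\begin{equation*}
\eta(ab)=\pi(a)p\eta(b)=(p\eta(a))\sigma_{i/2}(b)\qquad(a,b\in\I).
\end{equation*}
Hence $p\eta(a)\cdot p\eta(b)=\eta(ab)$ is a well-defined product on $\mathfrak A=p\eta(\I)$. The left multiplications are the bounded operators $\pi(a)$, and $\mathfrak A^2$ is dense in $\H_1$. The involution $p\eta(a)\mapsto p\eta(a^\ast)$ is a restriction of $J\Delta^{1/2}$, so it is well-defined and closable. Thus $\mathfrak A$ is a left Hilbert algebra. It is dense in $\H_1$ and invariant under $\Delta^{is}$, hence a core for $\Delta^{1/2}|_{\H_1}$. So its modular operator is $\Delta|_{\H_1}$.

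Let $\N$ be the left von Neumann algebra of $\mathfrak A$ and $\psi$ the associated weight \cite[Theorem VII.2.5]{Tak03}. Then
\begin{equation*}
\psi(\pi(a)^\ast\pi(b))=\langle p\eta(a),p\eta(b)\rangle\qquad(a,b\in\I).
\end{equation*}
As the ideal $\I$ acts nondegenerately on $\H_1$, the algebra $\N$ contains the restrictions of $\pi(\A)$ and hence of $\pi(\M)$. The modular group of $\psi$ is implemented by $U_s$. It restricts to $\sigma$ on $\M$ and fixes the unitary $u=1+\pi(w)$. After replacing $(\N,\psi,u)$ by $(\N\oplus\M,\psi\oplus\phi,u\oplus1)$, we may assume that $\M$ is faithfully embedded in $\N$. Haagerup's theorem yields an operator-valued weight $E$ with $\psi=\phi\circ E$.

For $y\in\M_\sigma$ we have
\begin{equation*}
\phi(y^\ast E(\abs{u-1}^2)y)=\norm{p\eta(wy)}^2\leq K\norm{y\Omega}^2.
\end{equation*}
By lower semicontinuity, $E(\abs{u-1}^2)\leq K$. Let $\Phi_1$ be the corresponding jump map. It satisfies
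\begin{equation*}
\langle y\Omega,\Phi_1(x)y'\Omega\rangle=\langle p\eta(wy),\pi(x)p\eta(wy')\rangle
\end{equation*}
for $x,y,y'\in\M_\sigma$, and by normality for all $x\in\M$.

\emph{Step 3: The symmetric part.} The same formula without $p$ holds for $\Phi$. So with $\xi=(1-p)\eta(w)$, the map $\Phi_0=\Phi-\Phi_1$ satisfies
\begin{equation*}
\langle y\Omega,\Phi_0(x)y'\Omega\rangle=\langle\xi\sigma_{i/2}(y),x\xi\sigma_{i/2}(y')\rangle\qquad(x\in\M,\ y,y'\in\M_\sigma).
\end{equation*}
In particular, $\Phi_0$ is normal and completely positive. We have $U_s\xi=\xi$. Since $w+w^\ast=-w^\ast w\in\I^2$, we also have $J\xi=(1-p)\eta(w^\ast)=-\xi$. Now Lemma~\ref{lem:sym} states that $\phi(y^\ast\Phi_0(x))=\phi(\Phi_0(y)^\ast x)$ for $x,y\in\M_\sigma$. By normality, $\Phi_0$ is GNS-symmetric.
\end{proof}

We turn to the converse. The \emph{moments} of an element $y$ of an extension are the multilinear maps
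\begin{equation*}
\M^r\to\M,\quad(x_1,\dots,x_r)\mapsto E(y^\sharp x_1y^\sharp\cdots x_ry^\sharp)\qquad(r\geq0),
\end{equation*}
where each $y^\sharp$ stands for $y$ or $y^\ast$. The next construction extends \cite[Theorem 4.14]{Wir22}, which covers the case without jumps.

\begin{proposition}\label{prop:Fock}
Let $\L=i[h,\cdot\,]+\D_{\Phi_0+\Phi_1}$ with $h$, $\Phi_0$ and $\Phi_1$ as in Proposition~\ref{prop:limit}. There are factorizable maps $T_t=E_t(u_t^\ast\,\cdot\,u_t)$, $t>0$, such that, as $t\searrow0$,
\begin{enumerate}[(a)]
\item $t^{-1}(I-T_t)\to\L$ in norm,
\item every moment of $u_t-1$, divided by $t$, converges in norm.
\end{enumerate}
\end{proposition}
\begin{proof}
By (B) we may assume $\Phi_0=2\hat E(a\,\cdot\,a)$. Let $\Phi_1$ be given by $(\N,E,u)$ and write $u=e^{i\theta}$ with a self-adjoint $\theta\in\N_\psi$ of norm at most $\pi$. Then $\theta^2\leq\frac{\pi^2}4\abs{u-1}^2$, so that $E(\theta^2)$ is bounded. Equip $\hat\M\oplus\N$ with the operator-valued weight $\hat E+E$, let $\H$ be the GNS space of $\phi\circ(\hat E+E)$, and consider the self-adjoint centralizer elements
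\begin{equation*}
b=0\oplus\theta,\qquad c=\sqrt2a\oplus\theta.
\end{equation*}
The formula $Cx\Omega=\Lambda(cx)$ defines a bounded right module map $C\colon L_2(\M)\to\H$. The vector $\Lambda(c)$ is fixed by $J$ and $\Delta^{is}$. So the left module map $C'=JCJ_\phi$ is given by $C'x\Omega=\Lambda(xc)$. Let $b'=JbJ$. Then
\begin{equation}\label{eq:CC}
C^\ast C'=C'^\ast C,\qquad bC'=b'C.
\end{equation}
The first identity is Lemma~\ref{lem:sym} for the vector $\Lambda(c)$. The second holds because $bxc=cxb$ for $x\in\M$.

Let $\F=\bigoplus_{k\geq0}\H^{\otimes k}$, where the tensor products are relative to $\M$ and $\H^{\otimes0}=L_2(\M)$. Let $\iota$ be the inclusion of $L_2(\M)$. Using that $L_2(\M)$ is the unit of the relative tensor product, define the creation operators $\ell=C\otimes1$ and $r=1\otimes C'$ on $\F$. Moreover, let $g=b\otimes1$ and $g'=1\otimes b'$ act on the first and the last tensor factor if $k\geq1$, and as zero if $k=0$. Put
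\begin{equation*}
X_t=g+\sqrt t(\ell+\ell^\ast),\qquad Y_t=g'+\sqrt t(r+r^\ast).
\end{equation*}
Then $X_t$ commutes with the right action of $\M$, and $Y_t$ with the left action. By functoriality of the tensor product, $[\ell,r]=[g,g']=0$, and the commutators $[\ell^\ast,r]$, $[g,r]$ and $[\ell,g']$ vanish on $\H^{\otimes k}$ for $k\geq1$. On $L_2(\M)$ they equal $C^\ast C'$, $bC'$ and $-b'C$, respectively. The remaining four commutators in $[X_t,Y_t]$ are the negative adjoints of $[\ell,r]$, $[\ell^\ast,r]$, $[g,r]$ and $[\ell,g']$. Hence \eqref{eq:CC} gives $[X_t,Y_t]=0$.

We have $X_t\Omega=Y_t\Omega$ and $x\Omega=\Omega\sigma_{i/2}(x)$ for $x\in\M_\sigma$. So a word in $X_t$ and the left action of $\M_\sigma$ has the same value on $\Omega$ as the reversed word in $Y_t$ and the right action. The two commuting algebras therefore generate the same closed subspace $\K_t$ from $\Omega$. Let $\N_t$ be the von Neumann algebra on $\K_t$ generated by $\M$ and $X_t$. The vector $\Omega$ is cyclic for $\N_t'$, hence separating for $\N_t$. For $y\in\N_t$ the operator $E_t(y)=\iota^\ast y\iota$ commutes with the right action, so it belongs to $\M$. Thus $(\N_t,E_t)$ is an extension. The element $X_t$ lies in its centralizer, since
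\begin{equation*}
\langle\Omega,X_ty\Omega\rangle=\langle Y_t\Omega,y\Omega\rangle=\langle\Omega,yY_t\Omega\rangle=\langle\Omega,yX_t\Omega\rangle\qquad(y\in\N_t).
\end{equation*}

Let $u_t=e^{iX_t}e^{itk}$ and $w_t=u_t-1$, where the self-adjoint element $k\in\M_\phi$ will be chosen below. As $g\iota=0$ and $(\ell+\ell^\ast)\iota=C$, Duhamel's formula gives
\begin{equation*}
w_t\iota=\sqrt t\,W+O(t),\qquad W=i\int_0^1e^{isb}\,ds\;C.
\end{equation*}
Explicitly, $Wx\Omega=\Lambda((i\sqrt2a\oplus(u-1))x)$. Therefore $\iota^\ast W=0$ and $W^\ast xW=\Phi_0(x)+\Phi_1(x)$.

It follows that $E_t(w_t)=O(t)$. The higher moments of $w_t$ are $O(t)$ as well, because $\norm{w_t^\ast\iota}=\norm{w_t\iota}=O(\sqrt t)$. As operators on $\F$, both $w_t$ and $w_t^\ast$ are norm convergent power series in $\sqrt t$. This proves (b).

In particular, the norm limit $h_0=\lim_{t\searrow0}t^{-1}\Im E_t(e^{iX_t})\in\M_\phi$ exists, and $t^{-1}\Im E_t(u_t)\to h_0+k$. For $k=h-h_0$, Lemma~\ref{lem:formula} yields (a).
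\end{proof}

The last step combines the standard dilation of a single map by a free product, as in \cite{Kum85,HM11}, with an ultraproduct, as in \cite{Arh19}. Property (b) is what preserves the Markov property in the limit.

\begin{proposition}\label{prop:dilation}
If there are factorizable maps $T_t$ with the properties (a) and (b) of Proposition~\ref{prop:Fock}, then $(e^{-t\L})$ has a Markov dilation.
\end{proposition}
\begin{proof}
Let $(\hat\N_n,\hat E_n)$ be the amalgamated free product over $\M$ of copies of $(\N_{1/n},E_{1/n})$ indexed by $\IZ$, see \cite{Ued99}, and let $\psi_n=\phi\circ\hat E_n$. The copies $u_{n,k}$ of $u_{1/n}$ lie in the centralizer of $\psi_n$. If $\theta_n$ denotes the shift, then $\beta_n=u_{n,0}^\ast\theta_n(\,\cdot\,)u_{n,0}$ is a $\psi_n$-preserving automorphism. For $x\in\M$ and $k\geq0$,
\begin{equation*}
\beta_n^k(x)=v_{n,k}^\ast xv_{n,k},\qquad v_{n,k}=u_{n,k-1}\cdots u_{n,0}.
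\end{equation*}
By freeness, $\hat E_n(\beta_n^k(x))=T_{1/n}^k(x)$. Moreover, $\beta_n^{-k}(\M)$ lies in the algebra generated by $\M$ and the copies with negative index.

Consider the Ocneanu ultraproduct of $(\hat\N_n,\psi_n)$. Its modular group acts componentwise, and it contains every bounded sequence on which the modular groups act equicontinuously \cite[Section 4.1]{AH14}. Thus
\begin{equation*}
j_t(x)=(\beta_n^{\lfloor nt\rfloor}(x))^\omega\qquad(t\in\IR)
\end{equation*}
defines state-preserving embeddings of $\M$ that intertwine the modular groups. Let $\N$ be generated by their ranges, let $\psi$ be the restriction of the ultraproduct state, and identify $\M$ with $j_0(\M)$. By Takesaki's theorem there is a $\psi$-preserving conditional expectation $E\colon\N\to\M$. Testing against $\M$ shows that $E((a_n)^\omega)$ is the weak$^\ast$ limit of $\hat E_n(a_n)$ along $\omega$. By (a),
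\begin{equation*}
E(j_t(x))=\lim_{n\to\infty}T_{1/n}^{\lfloor nt\rfloor}(x)=e^{-t\L}(x)\qquad(t\geq0).
\end{equation*}

Let $\alpha_t$ be the automorphism of the ultraproduct induced by $(\beta_n^{\lfloor nt\rfloor})$. We have
\begin{equation*}
\norm{(\beta_n(x)-x)\Omega}^2=2\Re\phi(x^\ast(x-T_{1/n}(x)))\to0,
\end{equation*}
so that $\alpha_t\circ j_s=j_{s+t}$. Hence $(\alpha_t)$ restricts to a group of $\psi$-preserving automorphisms of $\N$. It is continuous because
\begin{equation*}
\norm{(j_t(x)-j_s(x))\Omega}^2=2\Re\phi(x^\ast(x-e^{-\abs{t-s}\L}(x))).
\end{equation*}

It suffices to check \eqref{eq:Markov} when $a=(a_n)^\omega$ is a product of elements $j_t(x)$ with $t\leq0$ and $b=(b_n)^\omega$ is such a product with $t\geq0$. By freeness,
\begin{equation*}
\psi_n(a_nb_n)=\phi(\hat E_n(a_n)\hat E_n(b_n)).
\end{equation*}
The finitely many times occurring in $b$ cut $[0,\infty)$ into intervals. The element $b_n$ is a fixed word in elements of $\M$, the products of the $u_{n,k}$ over these intervals, and their adjoints. These products are free over $\M$, so $\hat E_n(b_n)$ is a fixed polynomial expression in their moments. By (b) and Lemma~\ref{lem:free}, it converges in norm. We can therefore pass to the limit along $\omega$ and obtain $\psi(ab)=\phi(E(a)E(b))$.
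\end{proof}

We have arrived at the description of the generators announced in the introduction.

\begin{theorem}\label{thm:main}
Let $\M$ be a von Neumann algebra with a normal faithful state $\phi$, and let $(P_t)$ be a uniformly continuous quantum Markov semigroup on $\M$ with generator $\L$. The following are equivalent.
\begin{enumerate}[(i)]
\item $(P_t)$ has a Markov dilation.
\item $(P_t)$ has a dilation.
\item Every $P_t$ is factorizable.
\item There are $t_n\searrow0$ and factorizable maps $T_n$ with $\norm{P_{t_n}-T_n}=o(t_n)$.
\item There are a self-adjoint $h\in\M_\phi$, a GNS-symmetric completely positive map $\Phi_0$ and a jump map $\Phi_1$ such that $\Phi=\Phi_0+\Phi_1$ satisfies
\begin{equation*}
\L(x)=i[h,x]+\frac12(\Phi(1)x+x\Phi(1))-\Phi(x)\qquad(x\in\M).
\end{equation*}
\end{enumerate}
\end{theorem}
\begin{proof}
The implications (i)$\Rightarrow$(ii) and (iii)$\Rightarrow$(iv) are trivial, and (ii)$\Rightarrow$(iii) is Lemma~\ref{lem:fact}. Under (iv) we have $t_n^{-1}(I-T_n)\to\L$ in norm, so (v) follows from Proposition~\ref{prop:limit}. Finally, Propositions~\ref{prop:Fock} and~\ref{prop:dilation} show (v)$\Rightarrow$(i).
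\end{proof}

\begin{remark}
The equivalence of (ii) and (iii) is due to Arhancet \cite{Arh19}, who does not need uniform continuity. Condition (iv) shows that the failure of (v) is visible at first order: in this case there is $c>0$ such that $P_t$ has distance at least $ct$ from the factorizable maps for all small $t$.
\end{remark}

\begin{example}
Let $\M=M_n(\IC)$. Then $\N=M_n(\IC)\otimes\B$ with $\B=\M'\cap\N$, and $E=\id\otimes\mu$ for a weight $\mu$ on $\B$. If $\mu$ is finite, Lemma~\ref{lem:formula} shows that the jump part is, up to a Hamiltonian,
\begin{equation*}
x\mapsto(\id\otimes\mu)(x\otimes1-u^\ast(x\otimes1)u).
\end{equation*}
These are the generators of Frigerio and Maassen \cite{FM89}. If $\phi$ is the trace and $\B$ is commutative, then $u$ and $\mu$ amount to a L\'evy measure on the unitary group, which is the situation of \cite{KM87}.
\end{example}

\section{Dilations on matrix algebras}

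In this section we apply Theorem~\ref{thm:main} to $\M=M_n(\IC)$. We first translate it into linear algebra.

A completely positive map $\Phi=\sum_jv_j^\ast\,\cdot\,v_j$ determines, and is determined by, the sesquilinear form
\begin{equation*}
q_\Phi(\nu,\nu')=\sum_j\overline{\nu(v_j)}\nu'(v_j)
\end{equation*}
on the dual of $M_n(\IC)$. We abbreviate $q_\Phi(\nu)=q_\Phi(\nu,\nu)$. This form makes sense for every linear map on $M_n(\IC)$, and for left and right multiplications it vanishes on the subspace $\{\nu\mid\nu(1)=0\}$. So the restriction $q$ of $q_\Phi$ to this subspace depends only on $\L=i[h,\cdot\,]+\D_\Phi$. For $y\in M_n(\IC)\otimes\B$ write $y_\nu=(\nu\otimes\id)(y)$. If $(e^{-t\L})$ has a dilation, Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:q}
q(\nu,\nu')=q_0(\nu,\nu')+\mu(u_\nu^\ast u_{\nu'})\qquad(\nu(1)=\nu'(1)=0)
\end{equation}
with $q_0=q_{\Phi_0}$. In particular, $u_\nu=0$ whenever $\nu$ annihilates $1$ and all $v_j$, so that
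\begin{equation}\label{eq:span}
u\in\lin\{1,v_1,v_2,\dots\}\otimes\B.
\end{equation}

If $\phi$ is the trace, two more facts are available. The symmetry of $\Phi_0$ means that $q_0(\nu^\ast)=q_0(\nu)$, where $\nu^\ast(x)=\overline{\nu(x^\ast)}$. Moreover, the entries of $u$ lie in the centralizer of $\mu$. Replacing $\B$ by this centralizer, we may assume that $\mu$ is a normal faithful trace, though possibly not a semifinite one.

Our first corollary is an infinitesimal counterpart of the linear independence criterion for non-factorizability in \cite{HM11}.

\begin{corollary}\label{cor:rigid}
Let $\phi$ be a faithful state on $M_n(\IC)$ and $\L=i[h,\cdot\,]+\D_\Phi$ with $\Phi=\sum_{j=1}^dv_j^\ast\,\cdot\,v_j$. Assume that there is no nonzero positive semidefinite matrix $(c_{jk})$ with
\begin{equation*}
\sum_{j,k=1}^dc_{jk}v_j^\ast v_k\in\lin\{1,v_1,\dots,v_d,v_1^\ast,\dots,v_d^\ast\}.
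\end{equation*}
Then $(e^{-t\L})$ has a dilation if and only if it satisfies detailed balance, that is, $\L-i[h',\cdot\,]$ is GNS-symmetric for some self-adjoint $h'\in\M_\phi$.
\end{corollary}
\begin{proof}
Under detailed balance, $\L-i[h',\cdot\,]$ is a GNS-symmetric generator, so it equals $\D_{\Phi_0}$ with a GNS-symmetric completely positive map $\Phi_0$ by \cite[Theorem 4.16]{Wir22}. Hence Theorem~\ref{thm:main} applies.

Conversely, assume that a dilation exists. By \eqref{eq:span}, $u=1\otimes f+\sum_jv_j\otimes e_j$. For a normal state $\rho$ on $\B$, apply $\id\otimes\rho$ to $u^\ast u=1$. The result is a relation of the excluded type with $c_{jk}=\rho(e_j^\ast e_k)$. Therefore all $e_j$ vanish. So $\Phi_1$ is a multiple of the identity and $\D_{\Phi_1}=0$.
\end{proof}

\begin{example}[One jump operator]
Let $\phi$ be the trace and $\Phi(x)=v^\ast xv$. Then $\L=i[h,\cdot\,]+\D_\Phi$ generates a semigroup with a dilation if and only if $v$ is normal and its spectrum lies on a line or on a circle.

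Indeed, invariance of the trace forces $v$ to be normal. If $v^\ast v\in\lin\{1,v,v^\ast\}$, then $\abs{v-c}^2$ is a scalar for some $c\in\IC$, and the spectrum lies on a circle. Otherwise Corollary~\ref{cor:rigid} applies and gives $q(\nu^\ast)=q(\nu)$. This means $v^\ast\in\lin\{1,v\}$, so the spectrum lies on a line. For the converse, note that adding a scalar to $v$ only changes $h$. We may thus assume that $v$ is a multiple of a self-adjoint matrix, or a multiple of $u-1$ with $u$ unitary. In the first case $\Phi$ is symmetric, and in the second it is a jump map.
\end{example}

\begin{example}[The smallest dimension]
Every trace-preserving unital completely positive map on $M_2(\IC)$ is a convex combination of inner automorphisms \cite{LS93}, hence factorizable. So all trace-preserving quantum Markov semigroups on $M_2(\IC)$ have a dilation. On $M_3(\IC)$ consider
\begin{equation*}
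v_1=E_{21}+E_{32}+\sqrt2E_{13},\qquad v_2=E_{31}.
\end{equation*}
We have $\sum_jv_j^\ast v_j=\sum_jv_jv_j^\ast=\diag(2,1,2)$, so the semigroup generated by $\D_\Phi$ preserves the trace. The matrices $v_1$, $v_2$ and $v_1^\ast v_2$ have zero diagonal, and $c_{11}\diag(1,1,2)+c_{22}\diag(1,0,0)$ is scalar only for $c_{11}=c_{22}=0$. Thus Corollary~\ref{cor:rigid} applies. For $\nu(x)=x_{31}$ we find $q(\nu)=1$ and $q(\nu^\ast)=2$. Detailed balance fails, and there is no dilation.
\end{example}

In general, the jump part can be as complicated as an arbitrary factorizable map. To make this precise, let $T$ be a trace-preserving unital completely positive map on $M_n(\IC)$ and $d=\diag(1,-1,i)$. Define a map of the same kind on $M_{n+3}(\IC)$ by
\begin{equation*}
\tilde T\begin{pmatrix}x_{11}&x_{12}\\x_{21}&x_{22}\end{pmatrix}=\begin{pmatrix}T(x_{11})&0\\0&d^\ast x_{22}d\end{pmatrix}.
\end{equation*}
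The lower block encodes a projection through a linear relation between unitaries. A similar device is used in \cite{MR20}.

\begin{proposition}\label{prop:reduction}
With respect to the traces, $T$ is factorizable if and only if the semigroup generated by $I-\tilde T$ has a dilation.
\end{proposition}
\begin{proof}
If $T$ is implemented by a unitary $U$, then $\tilde T$ is implemented by $\epsilon U\oplus d$, where $\epsilon$ is an independent symmetric random sign. By Lemma~\ref{lem:formula}, $I-\tilde T$ satisfies condition (v) of Theorem~\ref{thm:main}.

Conversely, assume that a dilation exists. We have $I-\tilde T=\D_{\tilde T}$, and the Kraus operators of $\tilde T$ are those of $T$ together with $0\oplus d$. By \eqref{eq:span},
\begin{equation*}
u=u'\oplus\diag(f+e,f-e,f+ie)
\end{equation*}
with $u'\in M_n(\IC)\otimes\B$ and $e,f\in\B$. Multiplying $u$ from the left by $1\otimes(f+e)^\ast$ does not affect \eqref{eq:q}, so we may assume $f+e=1$. Then $1-2e$ and $1+(i-1)e$ are unitary. This means $2e^\ast e=e+e^\ast$ and $e=e^\ast$, so $e$ is a projection.

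Let $\epsilon_1,\epsilon_2,\epsilon_3$ be the evaluations at the last three diagonal entries. Put
\begin{equation*}
\nu_1=\tfrac12(\epsilon_1-\epsilon_2),\qquad\nu_0=\epsilon_3-\epsilon_1+(1-i)\nu_1.
\end{equation*}
Then $q(\nu_0)=0$, hence $q_0(\nu_0)=q_0(\nu_0^\ast)=0$. Since $\nu_0^\ast-\nu_0=2i\nu_1$, also $q_0(\nu_1)=0$. As $u_{\nu_1}=e$ and $q(\nu_1)=1$, we obtain $\mu(e)=1$.

Let $w=u'-1$. For a functional $\nu$ on the upper block let $\tilde\nu=\nu-\nu(1)\epsilon_1$, so that $\tilde\nu(1)=0$ and $u_{\tilde\nu}=w_\nu$. Evaluating \eqref{eq:q} at $(\nu_1,\tilde\nu)$ and at $(\tilde\nu,\tilde\nu)$ gives
\begin{equation}\label{eq:two}
\mu(ew_\nu)=-\nu(1),\qquad\mu(w_\nu^\ast w_\nu)+q_0(\tilde\nu)=q_T(\nu)+\abs{\nu(1)}^2.
\end{equation}
Let $\tau=\Tr\otimes\mu$ and $p=1\otimes e$. Summing the second identity over the evaluations at the $n^2$ matrix entries shows $\tau(w^\ast w)\leq2n$, with equality only if $q_0(\tilde\nu)=0$ for all $\nu$. By the first identity and $w^\ast w=-w-w^\ast$,
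\begin{equation*}
\tau(pw^\ast wp)=-2\Re\tau(pw)=2n.
\end{equation*}
Hence $w=wp$, and $q_0(\tilde\nu)=0$ for all $\nu$. As $w$ is normal, also $w=pw$. So $U=w+p$ is a unitary in $M_n(\IC)\otimes e\B e$, and $\mu$ is a tracial state on $e\B e$. From \eqref{eq:two} we get $\mu(U_\nu^\ast U_\nu)=q_T(\nu)$ for all $\nu$. Thus $T=(\id\otimes\mu)(U^\ast(\,\cdot\otimes1)U)$.
\end{proof}

It remains to encode the word problem in factorizable maps. The idea of running through a finite list of candidates is borrowed from the undecidability of the membership problem for quantum correlations \cite{FMS21}.

\begin{theorem}\label{thm:undecidable}
There is no algorithm that takes $n$ and the generator of a trace-preserving quantum Markov semigroup on $M_n(\IC)$ with coefficients in $\IQ[i]$, and decides whether the semigroup has a dilation with respect to the trace.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:reduction}, such an algorithm would decide factorizability for trace-preserving unital completely positive maps with rational coefficients. We show that it would then solve the word problem in every finitely presented group $G$, which contradicts the Novikov--Boone theorem \cite[Chapter 12]{Rot95}.

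Let $z$ be a word in the generators of $G$. By adding generators we can compute a finite presentation of $G$ with generating set $S$ and the following properties. Two distinct generators $s_0$ and $s_1$ represent $1$ and $z$, all relations have the form $c=ba$ with $a,b,c\in S$, and every generator occurs in a relation. For a family $y=(y_s)_{s\in S}$ in a finite von Neumann algebra $\B$ let
\begin{equation*}
U(y)=y_{s_0}\oplus\bigoplus_{c=ba}\frac15\begin{pmatrix}3y_{s_0}&4y_a\\4y_b&-3y_c\end{pmatrix}=\sum_{s\in S}K_s\otimes y_s.
\end{equation*}
The matrices $K_s$ are rational and linearly independent. If $y_{s_0}=1$, then a block is unitary if and only if $y_a$ and $y_b$ are unitary and $y_c=y_by_a$.

For each of the finitely many equivalence relations $\sim$ on $S$ with $s_0\not\sim s_1$ define
\begin{equation*}
T_\sim(x)=\sum_{s\sim s'}K_s^\ast xK_{s'},
\end{equation*}
and discard those maps that are not unital and trace-preserving. We claim that $z\neq1$ in $G$ if and only if one of the remaining maps is factorizable.

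If $z\neq1$, let $\sim$ be equality in $G$. Then $T_\sim$ is implemented by $U(y)$, where $y$ is given by the left regular representation of $G$.

Conversely, let $T_\sim$ be implemented by a unitary $U$ over a tracial von Neumann algebra $(\B,\mu)$. Comparing the forms $q_{T_\sim}(\nu,\nu')$ and $\mu(U_\nu^\ast U_{\nu'})$ shows that $U=U(y)$ for a family $y$ with $\mu(y_{s_0}^\ast y_{s_1})=0$. The element $y_{s_0}$ is unitary. So $s\mapsto y_{s_0}^\ast y_s$ defines a unitary representation of $G$ in which $z$ has trace zero. Hence $z\neq1$.
\end{proof}

\appendix
\section{Products of free unitaries}

In the proof of Proposition~\ref{prop:dilation} we used the following multiplicative limit theorem. Results of this kind are familiar from the theory of free L\'evy processes. Since we need norm convergence over an arbitrary algebra $\M$, we include a proof.

We use the $\M$-valued free cumulants of Speicher \cite{Spe98}. Moments are sums over noncrossing partitions of nested cumulants, and the mixed cumulants of elements that are free over $\M$ vanish.

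\begin{lemma}\label{lem:free}
Let $u_n=1+w_n$ be unitaries in extensions of $\M$ such that every moment of $w_n$, multiplied by $n$, converges in norm. Let $v_{n,k}$ be a product of $k$ copies of $u_n$ that are free over $\M$. If $k_n/n$ converges, then every moment of $v_{n,k_n}$ converges in norm.
\end{lemma}
\begin{proof}
Fix $r$, and let $m_{n,k}$ be the family of all moments of $v=v_{n,k}$ with at most $r$ arguments. This is an element of the unit ball of a Banach space of finite families of bounded multilinear maps. The initial value $m_{n,0}=m_0$ does not depend on $n$.

Write $v_{n,k+1}=v+wv$, where $w$ is a copy of $w_n$ that is free from $v$. Expanding a moment of $v_{n,k+1}$ gives the corresponding moment of $v$ and finitely many terms
\begin{equation*}
E(A_0w^\sharp A_1\cdots w^\shar A_s)\qquad(s\geq1),
\end{equation*}
where the $A_j$ are words in $\M$, $v$ and $v^\ast$. By the moment--cumulant formula, each cumulant of $w$ is $O(1/n)$ and differs from the corresponding moment by $O(1/n^2)$. Hence the partitions in which the letters $w^\sharp$ occupy at least two blocks contribute $O(1/n^2)$. Those in which they form a single block sum to
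\begin{equation*}
E\bigl(A_0\,\kappa(w^\sharp E(A_1),\dots,w^\sharp E(A_{s-1}),w^\sharp)\,A_s\bigr),
\end{equation*}
where $\kappa$ is the cumulant of order $s$. As $n\kappa$ converges in norm, we obtain
\begin{equation*}
m_{n,k+1}=m_{n,k}+\frac1nG(m_{n,k})+o(1/n)
\end{equation*}
uniformly in $k$. Here $G$ is a continuous polynomial map that does not depend on $n$. In particular, it is Lipschitz on the unit ball.

The piecewise linear functions with $f_n(k/n)=m_{n,k}$ therefore satisfy
\begin{equation*}
f_n(t)=m_0+\int_0^tG(f_n(s))\,ds+o(1)
\end{equation*}
locally uniformly in $t$. By Gr\"onwall's lemma they form a locally uniform Cauchy sequence, and the claim follows.
\end{proof}

\end{document}
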